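# Dependence of the black-body force on geometry and topology beyond geometrical optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the black-body force (BBF) on a neutral atom from Maxwell's equations, for a hot opaque body in a static spacetime whose transverse sections are copies of an arbitrary closed surface. Earlier work reported that the deficit angle of a global monopole or a cosmic string modifies the leading $T^4$ potential. We show that it does not, and we find the term that carries the dependence. Consider a body that is large compared with the thermal wavelength and has no photon sphere outside it. Its potential depends on the transverse geometry only through a term proportional to $T^2$ and to the Gauss curvature at the atom, up to a remainder that we prove to be $O(T)$. The coefficient is explicit, is independent of the body's radius, and involves the material only through its emissivity at normal incidence. For the global monopole, with or without mass, this term is a repulsive force that falls as $r^{-3}$. For a sphere threaded by a cosmic string it vanishes. Integrated over the source, it gives a contribution to the luminosity fixed by the Euler characteristic.

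## I. Introduction

Sonnleitner, Ritsch-Marte and Ritsch [1] showed that a hot body attracts a hydrogen atom in its ground state. Thermal radiation lowers the atomic level through the dynamical Stark effect, and the shift grows as the atom approaches the source. In their treatment the potential is the shift in an isotropic bath times the fraction of the sky covered by the body. The force was later observed by atom interferometry [2].

Muniz, Alencar, Cunha, Landim and Costa Filho [3] carried this construction to curved spacetimes. For a Schwarzschild exterior they combined the Tolman temperature with the lensed solid angle, and obtained a potential proportional to the radiation energy density of Ref. [4]. For the global monopole [5] and the cosmic string they rescaled central angles by the deficit. The resulting $T^4$ potentials depend on the deficit and do not vanish at infinity. To our knowledge these remain the only published formulas for the BBF in these two spacetimes.

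Here we show first that a conservation law along light rays makes the solid angle independent of the deficit. Any real dependence must therefore come from diffraction, and our main result is its leading term:

$$
V-V'=\frac{\alpha\,\Gamma_0\,(K-K')}{72\,N^2r^2}\,T^2+O(T). \tag{1}
$$

The potentials $V$ and $V'$ refer to two spacetimes with the same lapse $N$ and the same radial geometry, but different transverse surfaces. These have Gauss curvatures $K$ and $K'$ at the angular position of the atom. The atomic polarizability is $\alpha$, and $\Gamma_0$ is the emissivity at normal incidence, which equals 1 for a black surface.

Curvature terms of order $T^2$ are familiar for fields in global thermal equilibrium [6], and equilibrium fluctuations have been computed around monopoles and strings [7]. They follow from the heat kernel. The BBF is a nonequilibrium Casimir–Polder effect [8], in which only the body radiates. Its mode sum has a sharp edge at rays that graze the body, and one must show that this edge does not contribute at the order of Eq. (1). We do so by complex scaling from the boundary, an idea taken from the theory of resonances of convex obstacles [9]. A different wave effect, the acoustic force on the core of a monopole defect, was studied in Ref. [10].

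Section II derives Eq. (1) and applies it to the global monopole. Section III deals with cosmic strings, and Section IV summarizes the results and their limits. We use Heaviside–Lorentz units with $\hbar=c=k_B=G=1$.

## II. The black-body potential of spherical and other closed sources

### A. The static massive body in geometrical optics

We consider the backgrounds

$$
ds^2=N^2(x)\left[dt^2-dx^2-\rho^2(x)\,\gamma\right],\qquad r=N\rho,\qquad U=\rho^{-2}, \tag{2}
$$

where $\gamma$ is a metric on a closed oriented surface $\Sigma$ and $N\to1$ at infinity. The body fills $x<0$ and has temperature $T$, referred to infinity. Its surroundings are cold. The atom is at rest at $x=a>0$ and $p\in\Sigma$. The main example is

$$
ds^2=A\,dt^2-\frac{dr^2}{A}-r^2\gamma,\qquad A=1-\frac{2M}{r},\qquad r\ge R>3M. \tag{3}
$$

The choice $\gamma=d\Omega^2$ gives Schwarzschild spacetime. The choice $\gamma=\beta^2d\Omega^2$ gives the global monopole [5], after a constant rescaling of $t$, $r$ and $M$.

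As in Refs. [1,3], thermal frequencies are taken to lie far below the atomic transitions. The local level shift is then $V=-\frac12\alpha\langle E^2\rangle$, where only the thermal part of $\langle E^2\rangle$ is kept. In an isotropic bath it equals

$$
\Delta E(T)=-\frac{\pi^2\alpha T^4}{30}.
$$

For hydrogen, $\alpha=18\pi/(\alpha_fm_e)^3$, which reproduces the value in Ref. [1].

The shift adds to the rest mass, so it contributes $NV$ to the conserved energy. The radial force measured locally is therefore

$$
F=-\frac1{N^2}\frac{\partial(NV)}{\partial a}. \tag{4}
$$

This includes the weight of the Stark energy, which is omitted in Ref. [3].

Light rays are geodesics of $dx^2+\rho^2\gamma$. Let $\Theta$ be the angle between a ray and the radial direction. For every $\gamma$, the quantity $b=\rho\sin\Theta$ is conserved and $\dot x^2=1-b^2U$. If $U'<0$, a ray traced back from the atom meets the body exactly when it heads inward with $b<\rho(0)$. By Liouville's theorem such rays carry a Planck spectrum of local temperature $T/N$. Hence

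$$
V_{\rm ray}=\Delta E\!\left(\frac TN\right)\frac{1-\cos\Theta_0}{2},\qquad \sin\Theta_0=\frac{\rho(0)}{\rho(a)}. \tag{5}
$$

For the metric (3) this is the Schwarzschild potential of Ref. [3]. It does not contain $\gamma$, so it holds unchanged for any deficit.

### B. The exact potential

We make two assumptions.

**(G) Geometry.** $U'<0$ on $[0,\infty)$. The function $U$ extends holomorphically to a neighbourhood of a sector $|\arg x|\le\theta_0$, in which $U\to0$ and $x^3U'\to-2$ at infinity. The metric $\gamma$ is smooth except at finitely many cone points, and $p$ is not one of them.

The metric (3) satisfies (G). Indeed $U'=-2A(r-3M)/r^4$, and the tortoise coordinate $x(r)$ has a holomorphic inverse in a narrow sector, with $r/x\to1$.

Maxwell's equations are conformally invariant and separate in the metric (2). Let $Y_j$ be orthonormal eigenfunctions of the Laplacian on $\Sigma$, with eigenvalues $\lambda_j$ and with finite energy at cone points. The forms $dY_j/\sqrt{\lambda_j}$ and $*dY_j/\sqrt{\lambda_j}$ with $\lambda_j>0$, together with the harmonic forms, give an orthonormal eigenbasis $\{e_i\}$ of one-forms. Each $\lambda_j>0$ carries one TE and one TM channel. Each harmonic form carries one channel with $\lambda=0$. In every channel the radial equation is

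$$
\psi''+Q\psi=0,\qquad Q=\omega^2-\lambda U(x). \tag{6}
$$

**(S) Surface.** For each polarization $P$, the body imposes $\psi'(0)=-i\omega\eta_P\psi(0)$. Here $\eta_P$ is a function of $\omega$ and of $\sigma=\lambda U(0)/\omega^2$, the squared sine of the angle of incidence. It satisfies $\operatorname{Re}\eta_P\ge c>0$ and $|\eta_P|\le C$ for all $\omega>0$ and $\sigma\ge0$. It is holomorphic in $\sigma$, with the same bounds, in a fixed neighbourhood of an interval $[0,\sigma_*]$ with $\sigma_*>1$. At normal incidence the surface is isotropic, so $\eta_{\rm TE}\eta_{\rm TM}=1$ at $\sigma=0$.

Every constant absorbing impedance satisfies (S). So do the Fresnel values

$$
\eta_{\rm TE}=\sqrt{\varepsilon-\sigma},\qquad \eta_{\rm TM}=\sqrt{\varepsilon-\sigma}/\varepsilon,
$$

for $\varepsilon$ near 1 with $\operatorname{Im}\varepsilon>0$, when they are held constant beyond some $\sigma>\sigma_*$. As $\varepsilon\to1$, this surface becomes black at every non-grazing angle.

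Let $u\sim e^{i\omega x}$ be the outgoing solution of Eq. (6), and put $m=u'/u$. For real $\lambda$, flux conservation gives $|u|^2\operatorname{Im}m=\omega$. Imposing the boundary condition on $\bar u+\mathcal Ru$ gives the absorption probability

$$
\Gamma_P=1-|\mathcal R|^2=\frac{4\omega^2\operatorname{Re}\eta_P}{|u(0)|^2|D_P|^2},\qquad D_P=m(0)+i\omega\eta_P. \tag{7}
$$

At $\lambda=0$, both polarizations have the same value $\Gamma_0=4\operatorname{Re}\eta/|1+\eta|^2$.

By Kirchhoff's law for scattering channels [11], the channels are uncorrelated and each emits the power $\omega n(\omega)\Gamma_P\,d\omega/2\pi$, where $n=(e^{\omega/T}-1)^{-1}$. Per unit emitted power, the mean squared electric field in the metric $dx^2+\rho^2\gamma$ is

$$
\frac{|u|^2|e_i|^2}{\rho^2}\quad({\rm TE}),\qquad
\frac{|u'|^2|e_i|^2+\lambda U|u|^2Y_j^2}{\omega^2\rho^2}\quad({\rm TM}).
$$

The physical field is $N^{-2}$ times this field. Since $|{*dY_j}|=|dY_j|$, the sum over channels gives

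$$
V=-\frac{\alpha}{4\pi N^2r^2}\int_0^\infty \omega\,n(\omega)\,S(\omega)\,d\omega, \tag{8}
$$

$$
S=\sum_i f_1(\lambda_i)|e_i(p)|^2+\sum_j f_0(\lambda_j)Y_j(p)^2,
$$

where

$$
f_1=\frac12\left[\Gamma_{\rm TE}|u(a)|^2+\Gamma_{\rm TM}\frac{|u'(a)|^2}{\omega^2}\right],\qquad
f_0=\Gamma_{\rm TM}\frac{\lambda U(a)}{\omega^2}|u(a)|^2. \tag{9}
$$

The functions $f_k$ do not depend on $\gamma$. Note that $f_1(0)=\Gamma_0$ and $f_0(0)=0$.

### C. Estimates on the radial modes

Choose the unit of length so that $U(0)=1$. The positive constants $c$ and $C$ may change from line to line, but never depend on $\omega$ or $\lambda$. Let $\lambda_*>0$ be a lower bound for the nonzero eigenvalues. Decrease $\sigma_*$, if necessary, so that $\sigma_*U(a)<1$, and fix $1<\sigma_1<\sigma_2<\sigma_*$.

By (G) and (S), we can fix a small angle $\theta\in(0,\pi/4)$ such that $\operatorname{Re}(e^{-i\theta}\eta_P)\ge c$ and

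$$
|\arg(-U'(z))|\le\pi/4,\qquad |U'(z)|\ge c(1+|z|)^{-3}\qquad\text{for }|\arg z|\le\theta.
$$

On each ray $z=y+e^{i\theta}\xi$, with $0\le y\le a$ and $\xi\ge0$, we then have

$$
\operatorname{Im}U\le-\frac{c\,\xi}{(1+\xi)^3},\qquad |U|\le\frac{C}{(1+\xi)^2},\qquad \operatorname{Re}U\le U(y). \tag{10}
$$

The first bound follows by integrating $U'$ vertically from the real axis. The other two follow by integrating it along the ray.

Because $U$ is integrable, the Volterra equation for $u$ shows that $u$ is entire in $\lambda$ and that $u\sim e^{i\omega z}$ on these rays. Thus $v(\xi)=u(y+e^{i\theta}\xi)$ decays exponentially and obeys $v''=-e^{2i\theta}Qv$. Multiplying by $\bar v$ and integrating over $\xi\ge0$ gives

$$
u'(y)\overline{u(y)}=-e^{-i\theta}\int|v'|^2+e^{i\theta}\int Q|v|^2. \tag{11}
$$

**Step 1: a bound that holds through grazing incidence.** Let $\Lambda=\operatorname{Re}\lambda\ge\lambda_*$ and define

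$$
J=\int|v'|^2+\Lambda\int\frac{\xi\,|v|^2}{(1+\xi)^3}.
$$

We claim that

$$
J\ge c\left[\Lambda^{2/3}\int\frac{|v|^2}{(1+\xi)^2}+\Lambda^{1/3}|v(0)|^2\right]. \tag{12}
$$

It suffices to treat $\Lambda\ge1$. Put $l=\Lambda^{-1/3}$. For $\xi\ge l$, we have $\Lambda\xi/(1+\xi)\ge\Lambda^{2/3}/2$, which controls that part of the integral. For $\xi\le l$, the Cauchy–Schwarz inequality gives

$$
l^{-1}|v(\xi)|^2\le 2l^{-2}\int_l^{2l}|v|^2+4\int_0^{2l}|v'|^2\le CJ.
$$

This controls both $v(0)$ and the rest of the integral, and proves the claim.

Equations (10) and (11) give

$$
\operatorname{Im}\!\left(e^{-i\theta}u'\bar u\right)=\sin2\theta\int|v'|^2+\int\operatorname{Im}Q\,|v|^2
\ge cJ-C|\operatorname{Im}\lambda|\int\frac{|v|^2}{(1+\xi)^2}.
$$

By Eq. (12), there is a $c_1>0$ such that the right side is at least $cJ>0$ whenever $|\operatorname{Im}\lambda|\le c_1\Lambda^{2/3}$. In that region $u(y)\ne0$, and

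$$
\operatorname{Im}\!\left(e^{-i\theta}m(y)\right)\ge c\Lambda^{1/3}\quad(0\le y\le a),\qquad |D_P|\ge c(\Lambda^{1/3}+\omega). \tag{13}
$$

**Step 2: a bound for propagating waves.** Suppose that $|\lambda|\le C\omega^2$ and that $\operatorname{Im}(e^{i\theta}Q)\ge c\omega^2$ along the ray. Put $\|v\|^2=\int(|v'|^2+\omega^2|v|^2)$. The imaginary part of Eq. (11) gives

$$
\operatorname{Im}(u'\bar u)\ge c\|v\|^2\ge c\omega|u(y)|^2.
$$

Testing the equation for $v$ against $e^{-\omega\xi}$ gives $|u'(y)|^2\le C\omega\|v\|^2\le C\omega|u'(y)||u(y)|$. Hence $u(y)\neq0$ and

$$
\operatorname{Im}m(y)\ge c\omega,\qquad |m(y)|\le C\omega. \tag{14}
$$

For small $\delta>0$, the hypothesis holds at $y=0$ when $|\lambda|\le\delta\omega^2$.

It also holds at $y=a$ for $\sigma\in[0,\sigma_*]$, because Eq. (10) gives

$$
\operatorname{Im}(e^{i\theta}Q)\ge\omega^2\sin\theta\,[1-\sigma_*U(a)].
$$

Since $U$ and $U'$ are bounded, it continues to hold when $y$ and $\sigma$ move by at most $\delta$ into the complex plane.

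**Step 3: smoothness in the angular momentum.** For small $\delta'$ and for $\omega$ above some fixed $\omega_0$, consider the domain

$$
\mathcal D=\{|\lambda|<\delta\omega^2\}\cup\{\tfrac12\delta\omega^2<\operatorname{Re}\lambda<\sigma_*\omega^2,\ |\operatorname{Im}\lambda|<\delta'\omega^{4/3}\}.
$$

Equation (14) on the first part and Eq. (13) on the second give $|D_P|\ge c\omega$ throughout $\mathcal D$.

Write $g^*(\lambda)=\overline{g(\bar\lambda)}$. The quantities in Eq. (9) continue holomorphically as

$$
\Gamma_P=-i\omega(\eta_P+\eta_P^*)\,\frac{D_P-D_P^*-i\omega(\eta_P+\eta_P^*)}{D_PD_P^*},
$$

$$
|u(a)|^2\to\frac{2i\omega}{m-m^*},\qquad |u'(a)|^2\to\frac{2i\omega\,mm^*}{m-m^*},
$$

with $m=m(a)$ in the second line. The first expression is bounded because $|D_P|,|D_P^*|\ge c\omega$. Equation (14) gives $|m-m^*|\ge c\omega$ and $|m|,|m^*|\le C\omega$. So $f_0$ and $f_1$ are holomorphic on $\mathcal D$ and bounded there, uniformly in $\omega$.

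Put $\mu=\sqrt\lambda$. For real $\mu$ and every $q\ge0$, Cauchy's estimate yields

$$
\left|\partial_\mu^{\,q}f_k(\mu^2)\right|\le
\begin{cases}
C_q\,\omega^{-q}, & |\mu|\le c\omega,\\
C_q\,\omega^{-q/3}, & \mu^2\le\sigma_2\omega^2.
\end{cases} \tag{15}
$$

The continuation is also holomorphic and bounded for $a$ in a fixed complex disc. Hence Eq. (15) holds for $\partial_af_k$ as well.

**Step 4: waves that miss the body.** We show that there is a $\Lambda_0$ such that, for every $\omega>0$ and every real $\lambda\ge\max(\sigma_1\omega^2,\Lambda_0)$,

$$
f_0+f_1\le C\lambda\,e^{-c\sqrt\lambda}. \tag{16}
$$

Choose $d\in(0,a]$ with $U(d)>1/\sigma_1$, and put $\kappa^2=\lambda[U(d)-1/\sigma_1]$. Then $-Q\ge\kappa^2$ on $[0,d]$. On this interval the intensity $I=|u|^2$ satisfies

$$
I''=2|u'|^2-2QI\ge\max(2\kappa^2I,\ 4\kappa\omega),
$$

where we used $|u||u'|\ge\omega$. Equation (13) gives $I'=2I\operatorname{Re}m\le2\omega\cot\theta$ on $[0,a]$.

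For large $\kappa$, these two bounds imply $I'\le-\kappa\omega d$ on $[0,2d/3]$. With $I_1=I(d/3)$, it follows that

$$
I_1\ge\tfrac13\kappa\omega d^2,\qquad I(0)\ge I_1\cosh(\sqrt2\,\kappa d/3),\qquad I(a)\le I_1+2a\omega\cot\theta\le CI_1.
$$

Since $\omega\le C\kappa$, the first inequality also gives $\omega^2\le CI_1$.

Next, $|u'|^2+QI$ has derivative $-\lambda U'I\ge0$ and tends to $2\omega^2$ at infinity. Therefore $|u'(a)|^2\le2\omega^2+\lambda I(a)\le C\lambda I_1$.

Finally, Eqs. (7) and (13) give $\Gamma_P\le C\omega^2/I(0)$. Substitution in Eq. (9) proves Eq. (16). By Eq. (6), differentiating in $a$ costs only a further power of $\lambda$.

**Step 5: low frequencies.** For $\omega\le\omega_0$, Eq. (16) covers all eigenvalues above a fixed threshold. For the remaining nonzero ones, put $w=u/[u(0)D_P]$. Equation (13) bounds $w(0)$, and then also $w'(0)=1-i\omega\eta_Pw(0)$. Equation (6) has bounded coefficients in this range, so $w(a)$ and $w'(a)$ are bounded too.

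Since $\Gamma_P|u|^2=4\omega^2\operatorname{Re}\eta_P\,|w|^2$, and likewise for $u'$, the functions $f_k$ and $\partial_af_k$ are bounded. The zero modes contribute only through $\Gamma_0\le1$.

### D. The angular sum

Let $\pi_k$ be the even measure on the real $\mu$ axis that assigns half the weight of each mode to each of $\pm\sqrt\lambda$. The weights are $Y_j(p)^2$ for $k=0$ and $|e_i(p)|^2$ for $k=1$. Then $S=\sum_k\int f_k(\mu^2)\,d\pi_k$. Subtract the corresponding measure of the Euclidean plane:

$$
d\tilde\pi_k=d\pi_k-(k+1)\frac{|\mu|\,d\mu}{4\pi}.
$$

We use three standard facts about the Hodge Laplacian on a surface.

1. The local Weyl bound holds: $\pi_k([-\mu,\mu])\le C(1+\mu^2)$ [12].
2. The Fourier transform of $\tilde\pi_k$ equals a smooth function $W_k(\tau)$ in an interval around $\tau=0$. This is the Hadamard expansion of the traced kernel of $\cos(\tau\sqrt\Delta)$ at $(p,p)$, whose only singular term in two dimensions is the Euclidean one [12].
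3. $W_k(0)$ is the constant term in the small-time expansion of the traced heat kernel at $(p,p)$. Its values are [13]

$$
W_0(0)=\frac{K}{12\pi},\qquad W_1(0)=-\frac{K}{3\pi}, \tag{17}
$$

where $K$ is the Gauss curvature of $\gamma$ at $p$.

Cone points away from $p$ do not affect these statements, because waves propagate with finite speed. The first fact and Steps 4 and 5 show that $S$ and $\partial_aS$ are bounded for $\omega\le\omega_0$.

For $\omega\ge\omega_0$, put $h(\mu)=f_k(\mu^2)\Phi(\mu^2/\omega^2)$. Here $\Phi$ is a smooth cutoff equal to 1 up to $\sigma_1$ and to 0 beyond $\sigma_2$. By Eq. (16), replacing $f_k$ by $h$ causes an exponentially small error.

Choose an even Schwartz function $\zeta$ whose Fourier transform equals 1 near zero and is supported in the interval of the second fact. Then $\zeta*\tilde\pi_k$ is a Schwartz function with integral $W_k(0)$, and

$$
\int h\,d\tilde\pi_k=\int h\,(\zeta*\tilde\pi_k)\,d\mu+\int(h-\zeta*h)\,d\tilde\pi_k. \tag{18}
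$$

The function $h$ is even and bounded. The first line of Eq. (15) therefore gives $|h(\mu)-h(0)|\le C\mu^2/\omega^2$ for all $\mu$. So the first integral on the right equals $W_k(0)f_k(0)+O(\omega^{-2})$.

For the second integral, note that $\zeta$ has unit integral and that all its higher moments vanish. Also, $h$ is supported in $|\mu|\le C\omega$. Taylor's formula and the second line of Eq. (15) give

$$
|h-\zeta*h|\le C_q\,\omega^{-q/3}(1+|\mu|/\omega)^{-3}.
$$

By the Weyl bound, the second integral is $O(\omega^{2-q/3})$. Taking $q=12$ and using $f_1(0)=\Gamma_0$ and $f_0(0)=0$, we arrive at

$$
S(\omega)=\frac1{4\pi}\int_0^\infty(2f_1+f_0)\,d\lambda-\frac{K\,\Gamma_0}{3\pi}+O(\omega^{-2}). \tag{19}
$$

The integral does not depend on $\gamma$. For two transverse surfaces we thus have, at all frequencies,

$$
\left|S-S'+\frac{(K-K')\Gamma_0}{3\pi}\right|\le\frac{C}{1+\omega^2}.
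$$

The same argument bounds $\partial_a(S-S')$ by $C/(1+\omega^2)$, since $\partial_af_k(0)=0$. Inserting these bounds in Eq. (8), and using $\omega n(\omega)\le T$, proves the main result.

**Theorem.** *Let two sources obey (G) and (S), with the same $N$, $\rho$ and $\eta_P$. Let their transverse metrics have Gauss curvatures $K$ and $K'$ at the position of the atom. At fixed $a$, as $T\rho(0)\to\infty$,*

$$
V-V'=\frac{\alpha\,(K-K')}{12\pi^2N^2r^2}\int_0^\infty\omega\,n(\omega)\,\Gamma_0(\omega)\,d\omega+O(T). \tag{20}
$$

*The radial derivative of the remainder is also $O(T)$. If $\Gamma_0$ is independent of frequency, Eq. (20) reduces to Eq. (1).*

The integral in Eq. (19) contains the ray limit. Take $\eta_P$ independent of $\omega$. For $\sigma<1$, the WKB approximation gives $m/\omega\to i\sqrt{1-\sigma U}$. Hence $\Gamma_P$ tends to its planar value, and

$$
2f_1+f_0\to\frac{\Gamma_{\rm TE}+\Gamma_{\rm TM}}{\cos\Theta},\qquad \sin^2\Theta=\sigma U(a).
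$$

Equations (15) and (16) justify dominated convergence and remove the range $\sigma>1$. The result is

$$
V=\Delta E\!\left(\frac TN\right)\int_0^{\Theta_0}\frac{\Gamma_{\rm TE}+\Gamma_{\rm TM}}{4}\,\sin\Theta\,d\Theta+o(T^4),
$$

whose leading term becomes Eq. (5) for a black surface.

The proof also applies to $f_1=(\Gamma_{\rm TE}+\Gamma_{\rm TM})/2$ and $f_0=0$. With this choice, $\int_\Sigma S$ is the sum of the emissivities of all channels. For smooth $\Sigma$, the Gauss–Bonnet theorem gives $\int_\Sigma K=2\pi\chi$, where $\chi$ is the Euler characteristic. Consider two smooth sources as in the theorem, with equal area and constant $\Gamma_0$. Their luminosities obey

$$
L-L'=-\frac{\pi}{18}\,\Gamma_0\,(\chi-\chi')\,T^2+O(T). \tag{21}
$$

At this order the difference depends on the two surfaces only through their topology.

### E. The global monopole

For $\gamma=\beta^2d\Omega^2$, the curvature is $K=\beta^{-2}$. As in Ref. [3], we compare with $\beta=1$ at fixed $r$ and $R$. For $M=0$, these are the proper distances of the atom and of the surface from the centre.

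Equation (5) shows that the $T^4$ potential does not depend on $\beta$. For $M=0$ this can be seen directly. The tangent ray from the atom to the body spans the coordinate angle $\beta^{-1}\arccos(R/r)$, so $\beta$ cancels when the cone is unrolled. Reference [3] applied the deficit to the flat-space angle instead. The nonzero $V(\infty)$ found there would require an energy density that does not decay, and hence an infinite luminosity.

For constant $\Gamma_0$ and $r>R>3M$, Eqs. (1) and (4) give the actual dependence:

$$
V_\beta-V_1=\frac{\alpha\Gamma_0}{72}\left(\frac1{\beta^2}-1\right)\frac{T^2}{r(r-2M)}+O(T), \tag{22}
$$

$$
F_\beta-F_1=\frac{\alpha\Gamma_0}{72}\left(\frac1{\beta^2}-1\right)\frac{(2r-3M)\,T^2}{r^4\,(1-2M/r)^{3/2}}+O(T). \tag{23}
$$

For hydrogen, $\alpha/72=\pi/[4(\alpha_fm_e)^3]$. When $\beta<1$, the leading correction is repulsive at every $r>R$, and it does not contain $R$.

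The coefficient can be checked on the explicit spectrum $\lambda=\ell(\ell+1)/\beta^2$. For a slowly varying $f$, the Euler–Maclaurin formula gives

$$
\frac{2}{4\pi\beta^2}\sum_{\ell\ge1}(2\ell+1)f\!\left(\frac{\ell(\ell+1)}{\beta^2}\right)
=\frac1{2\pi}\int_0^\infty f\,d\lambda+\frac{f(0)}{2\pi\beta^2}\left(\frac13-1\right)+\dots,
$$

in agreement with Eq. (19). The $\frac13$ comes from the discreteness of $\ell$, and the $-1$ from the absence of an $\ell=0$ photon. The sphere thus has $4/3$ fewer channels than the continuum count, and this shortfall is spread over the area $4\pi\beta^2r^2$.

For a nearly black surface with $M=0$ and $r\gg R$, the ratio of the $T^2$ term in Eq. (22) to $|V_{\rm ray}|$ is

$$
\frac{5}{3\pi^2}\,\frac{\beta^{-2}-1}{(TR)^2}. \tag{24}
$$

Take the values $\beta=0.9$ and $R=10$ km used in Ref. [3], with $T=10^4$ K. The ratio is then about $2\times10^{-23}$, whereas the formula of Ref. [3] gives a relative correction that grows without bound with $r$.

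## III. The black-body potential near a cosmic string

### A. The infinite cylinder

Consider a black cylinder of radius $R$ in the spacetime

$$
ds^2=dt^2-dr^2-\frac{r^2}{\nu^2}\,d\varphi^2-dz^2.
$$

We work here in geometrical optics, as does Ref. [3].

Project a ray onto a surface of constant $z$, and let $\Theta$ be the angle between the projection and the inward radial direction. Conservation of angular momentum and of $p_z$ makes $r\sin\Theta$ constant, for every $\nu$. A ray traced back from the atom therefore meets the cylinder exactly when $|\Theta|<\arcsin(R/r)$. This criterion includes all rays, however far they wind around the axis.

These directions fill a lune of dihedral angle $2\arcsin(R/r)$, whose solid angle is $4\arcsin(R/r)$. Thus

$$
V_{\rm ray}=\frac{\Delta E(T)}{\pi}\arcsin\frac Rr,\qquad
F_{\rm ray}=\frac{\Delta E(T)}{\pi}\,\frac{R}{r\sqrt{r^2-R^2}}. \tag{25}
$$

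The factor $1/\nu$ in the force of Ref. [3] is absent. Equation (25) also corrects the $\nu=1$ potential given there by a factor $1/\pi$. As a check, the cylinder covers half the sky when $r\to R$.

### B. The sphere threaded by a string

A static string passing through a massive spherical body is described by the metric (3) with [14]

$$
\gamma=d\vartheta^2+\nu^{-2}\sin^2\vartheta\,d\varphi^2.
$$

This surface has cone points at the poles and $K=1$ everywhere else. The theorem applies to any atom off the string, and gives

$$
V_\nu-V_1=O(T),\qquad F_\nu-F_1=O(T). \tag{26}
$$

This holds for every fixed $\nu>0$, so it covers large deficits and angular excesses alike. The string affects the full electromagnetic potential at no order above $T$. The monopole acts at order $T^2$ because its transverse curvature is changed at the atom, while that of the string is changed only on the axis.

## IV. Concluding remarks

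We have determined how the BBF of a large hot body depends on the geometry and topology of the transverse sections of a static spacetime. The $T^4$ potential is fixed by the redshift and by a conserved impact parameter, and is insensitive to deficit angles. The dependence first appears at order $T^2$, through the local Gauss curvature, with the coefficient in Eq. (20). It produces the repulsive monopole force (23) and the topological term (21) in the luminosity. It vanishes for a sphere threaded by a string.

The theorem assumes a static atomic polarizability, a surface obeying (S), and no photon sphere outside the body. Its error constant depends on the position of the atom and on the material, and we have not computed the coefficient of the $O(T)$ term. The infinite cylinder was treated only in geometrical optics, because rays nearly parallel to its axis are not covered by our estimates.

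Equation (24) shows that the monopole correction is negligible for astrophysical bodies. It can be appreciable only when the source is not much larger than the thermal wavelength, which points to small analogue systems as the place to look for it.

## References

[1] M. Sonnleitner, M. Ritsch-Marte and H. Ritsch, Phys. Rev. Lett. **111**, 023601 (2013).

[2] P. Haslinger et al., Nature Phys. **14**, 257 (2018).

[3] C. R. Muniz, G. Alencar, M. S. Cunha, R. R. Landim and R. N. Costa Filho, EPL **117**, 60001 (2017); erratum, EPL **118**, 59901 (2017); arXiv:1510.01211. We compare with the arXiv version that amends the published monopole formulas.

[4] M. A. Abramowicz, G. F. R. Ellis and A. Lanza, Astrophys. J. **361**, 470 (1990).

[5] M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).

[6] J. S. Dowker and G. Kennedy, J. Phys. A **11**, 895 (1978).

[7] F. C. Carvalho and E. R. Bezerra de Mello, arXiv:hep-th/0012243; M. E. X. Guimarães, arXiv:gr-qc/9502003.

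[8] C. Henkel, K. Joulain, J.-P. Mulet and J.-J. Greffet, J. Opt. A **4**, S109 (2002); M. Antezza, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **95**, 113202 (2005).

[9] T. Hargé and G. Lebeau, Invent. Math. **118**, 161 (1994); J. Sjöstrand and M. Zworski, Ark. Mat. **33**, 135 (1995); L. Jin, arXiv:1208.5511.

[10] Á. P. Ribeiro, A. M. de M. Carvalho and C. Furtado, arXiv:2611.24339.

[11] C. W. J. Beenakker, Phys. Rev. Lett. **81**, 1829 (1998); M. Krüger, G. Bimonte, T. Emig and M. Kardar, Phys. Rev. B **86**, 115423 (2012).

[12] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Secs. 17.4–17.5; for vector bundles, C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization* (EMS, 2007), Ch. 2.

[13] H. P. McKean and I. M. Singer, J. Diff. Geom. **1**, 43 (1967); D. V. Vassilevich, Phys. Rep. **388**, 279 (2003).

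[14] M. Aryal, L. H. Ford and A. Vilenkin, Phys. Rev. D **34**, 2263 (1986).
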